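# On the locality of touching interactions in two-dimensional quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The problem of describing touching random surfaces by local operators is solved on the sphere for all unitary $c<1$ matter, in the matrix-model formulation of 2D gravity. The touching vertex is shown to equal, up to contact terms, an explicit multiple of the difference of two local operators of the same dimension. A local action reproduces all correlators to all orders in the touching coupling if and only if $c\le 7/10$. For $c\ge 4/5$ every local action fails at second order. A local completion of the interaction, the multicritical points, and pure gravity at all genera are also treated.

PACS number(s): 04.60.-m, 11.25.Hf, 11.25.Pm

## 1. Introduction

A basic idea of wormhole physics is that a small baby universe looks like a local operator to an observer on the parent universe. Two-dimensional quantum gravity allows a sharp test of this idea, because both the wormholes and the local operators can be treated exactly.

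The wormholes are generated by trace-squared terms in matrix models, which let surfaces touch at isolated points [1]. Consider the $(p,p+1)$ minimal model, with $c=1-6/(p(p+1))$, coupled to gravity. Let $F$ be its free energy, $t_1$ the cosmological constant and $x$ the touching coupling. In the scaling region the trace-squared term amounts to a Gaussian integration over $t_1$ [2,3],

$$e^{F_x/\hbar^2}=\exp\Big(\frac{x\hbar^2}{2}\frac{\partial^2}{\partial t_1^2}\Big)\,e^{F/\hbar^2}. \tag{1.1}$$

Small $x$ corresponds to the conventional critical line, with string exponent $\gamma=-1/p$. The limit $x\to\infty$ gives the multicritical point with $\bar\gamma=1/(p+1)$, which Klebanov described by the other branch of the Liouville dressing [2]. David found the scaling dimension of the touching coupling at both ends of this flow [4].

Andreev [5] proposed that a network of touching spheres can be replaced by a single sphere with local insertions. Assuming this, he fixed the dimensions of the insertions by counting pinched spheres. He identified the creation and annihilation operators of $k$-branched baby universes with the dressed primaries

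$$\mathcal A_k^\dagger=\mathcal T^+_{2k-1.2k+1},\qquad \mathcal A_k=\mathcal T^+_{2k+1.2k-1}. \tag{1.2}$$

The assumption itself was left open, and no couplings were determined. Later work has clarified the multicritical points in terms of random planar maps [6], as well as the relation between the $(p,q)$ and $(q,p)$ descriptions of minimal gravity [7]. To our knowledge it has not decided whether touching is local.

Our purpose is to decide this for every $p$. At first order in $x$ touching is always local, and we give the operator with its coefficient. Beyond first order there is a threshold:

> *On the sphere, touching is reproduced to all orders by a local action for pure gravity, the Ising model and the tricritical Ising model. For every other unitary minimal model no local action reproduces the order $x^2$.*

As in [5], the topology is spherical, except in Appendix B.

Let us first recall the genus zero solution [8]. Put $q=p+1$ and $N=p+q$. We write "res" for the coefficient of $dz/z$ at infinity, $f_+$ for the polynomial part of a Laurent series in $z$, and a prime for $d/dz$. A solution is a pair of polynomials $X=z^p+O(z^{p-2})$ and $Y=z^q+\dots$. With $\zeta=X^{1/p}$,

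$$Y\,dX=\sum_{j\ge1}\big(j\,t_j\zeta^{j}+v_j\zeta^{-j}\big)\frac{d\zeta}{\zeta},\qquad v_j=\frac{\partial F}{\partial t_j},\qquad F_{1j}\equiv\frac{\partial^2F}{\partial t_1\partial t_j}=\operatorname{res}\zeta^jdz. \tag{1.3}$$

These pairs form an affine space $\mathcal M$ of dimension $N-1$, on which $t_N=p/N$ and $t_j=0$ for $j>N$. Deviations of $t_N,t_{N+1},\dots$ from these values are treated as formal parameters, by allowing further terms in $Y$. Giving $z$ degree one, we have $\deg t_j=N-j$ and $\deg v_j=N+j$.

The coupling $t_j$ is the source of a scaling operator $\sigma_j$, and $\sigma_1$ is the puncture operator. The operators (1.2) have the dimensions of $\sigma_{N+2k}$ and $\sigma_{N-2k}$. The conformal background is the Chebyshev curve

$$X=\rho^p+\rho^{-p},\qquad Y=\rho^q+\rho^{-q},\qquad z=\rho+\rho^{-1}. \tag{1.4}$$

It has $t_1=-q$, $t_2=\dots=t_{N-1}=0$ and $v_1=p$.

The paper is organized as follows. Section 2.1 defines locality and establishes the threshold. Section 2.2 deals with the multicritical points. Section 3 contains conclusions and open problems. Appendix A supplies a finite computation needed in section 2.1, and Appendix B treats pure gravity at all genera.

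## 2. Touching interactions and local operators

### 2.1 Critical lines

*2.1.1. Definitions.* On the sphere, (1.1) is the case $\mathcal H=\frac12v_1^2$ of the equation

$$\partial_xF_x=\mathcal H\big(t,\partial F_x/\partial t\big),\qquad F_0=F. \tag{2.1}$$

A general multi-trace interaction is a polynomial $\mathcal H$ in the $v_j$. A monomial of degree $n$ joins $n$ surfaces at a point.

Local operators are labelled by monomials $H=X^\mu Y^\nu$, where $j=\mu p+\nu q$ is a positive integer and $\nu\ne-1$. Their one-point functions are

$$\mathcal O_H=\frac{1}{1+\nu}\operatorname{res}X^\mu Y^{1+\nu}dX=\frac{p}{1+\nu}\,[\zeta^{-N-j}]\,w^{1+\nu},\qquad w=\frac{Y}{\zeta^q}, \tag{2.2}$$

where the bracket extracts a coefficient. By (1.3), $\mathcal O_H$ is a function of $t$ and $v$.

For $H=X^{j/p}$ we recover $\sigma_j$. For $H=Y^{j/q}$ we get a second operator $\tilde\sigma_j$ of the same dimension, with one-point function $\tilde v_j$. These two families are the single-trace scaling operators of the two matrices in the two-matrix model. They are exchanged by $p$–$q$ duality [7]. We admit the mixed monomials too, since they arise from commutators of the two families; they generate the $w_{1+\infty}$ symmetry of the hierarchy [9].

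Adding a local operator to the action with coupling $s$ means solving (2.1) with $\mathcal H=\mathcal O_H$ and with $s$ in place of $x$. Several operators $H_\alpha$ are added one after another, in any chosen order. Call the resulting free energy $G(t,s)$.

Integrated correlators are defined only up to contact terms, that is, up to analytic redefinitions of the couplings [10]. We therefore call a deformation $F_x$ **local** if

$$F_x(t)=G\big(t,s(t,x)\big)+\Omega(t,x) \tag{2.3}$$

for some choice of local operators. Here $s_\alpha$ and $\Omega$ are power series in $x$ without constant term. Their coefficients are polynomials in $t_1,\dots,t_{N-1}$ and power series in the remaining sources. Finitely many operators occur at each order. Equation (2.3) says that all correlators of the $\sigma_j$ are reproduced.

*2.1.2. Geometry.* The characteristics of (2.1) are $\dot t_j=-\partial\mathcal H/\partial v_j$ and $\dot v_j=\partial\mathcal H/\partial t_j$. For a local operator,

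$$\delta\mathcal O_H=\operatorname{res}H\,(\delta Y\,dX-\delta X\,dY). \tag{2.4}$$

Expanding $H$ in powers of $\zeta$, one sees that the characteristics change $Y\,dX$, at fixed $\zeta$, at the rate $-dH$. This is the effect of the area-preserving flow $\dot X=\partial_YH$, $\dot Y=-\partial_XH$.

A locally perturbed theory is thus described by a polynomial curve $(X,Y)$ and its image $(\hat X,\hat Y)$ under the successive flows. The $t_j$ and $v_j$ are read off from (1.3) applied to the image, now with $\zeta=\hat X^{1/p}$. The derivative $\partial G/\partial s_\alpha$ is $\mathcal O_{H_\alpha}$, evaluated on the curve at stage $\alpha$. We need three facts about this description. Let $R$ be the ring of polynomials on $\mathcal M$.

(a) *The solutions are still parametrized by $\mathcal M$.* Write $Y=Y_0+\sum_{n\ge q}y_nz^n$ with $(X,Y_0)\in\mathcal M$. At $s=0$ the $t_{p+n}$, $n\ge q$, depend on the $y_n$ linearly and triangularly, with a constant diagonal. Prescribing $t_j$ for $j\ge N$ therefore fixes the $y_n$ order by order. Hence $t_1,\dots,t_{N-1}$ and all one-point functions are power series with coefficients in $R$. By iteration this remains true when $s=s(t,x)$.

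(b) *Two-point functions also have coefficients in $R$.* Make a polynomial change of $z$, trivial at zeroth order, so that $\zeta=z+O(1/z)$. Since the flows preserve area,

$$\delta\hat Y\,d\hat X-\delta\hat X\,d\hat Y=\delta Y\,dX-\delta X\,dY-\sum_\alpha\delta s_\alpha\,dH_\alpha .$$

The left side is $d\big(\sum_j\delta t_j\zeta^j\big)+O(z^{-2})dz$. Taking polynomial parts gives

$$\delta Y\,X'-\delta X\,Y'=\sum_j\delta t_j\,(\zeta^j)_+'+\sum_\alpha\delta s_\alpha\,(H_\alpha)_+'. \tag{2.5}$$

The corresponding form for an intermediate curve differs from this one by terms $\delta s_\alpha\,dH_\alpha$. Substitution in (2.4) proves the assertion.

(c) *Cusps.* Let $z_a$ denote the simple zeros of $X'$, and let $D_a$ be the locus $Y'(z_a)=0$, where the curve has a cusp. On $D_b$ the variation

$$e_b:\qquad \delta X=\frac{X'}{z-z_b},\qquad \delta Y=\frac{Y'}{z-z_b} \tag{2.6}$$

is polynomial. Near infinity it is a change of coordinate that keeps $\zeta=z+O(1/z)$, so it changes no coupling. Near another cusp $z_a$ it is a regular change of coordinate, so it is tangent to $D_a$. Direct differentiation shows that it is transverse to $D_b$ when $(Y'/X')'(z_b)\ne0$, that is, for an ordinary cusp.

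At $s=0$ the left side of (2.5) is a Sylvester map. So the Jacobian $\mathcal J$ of $(t_1,\dots,t_{N-1})$ on $\mathcal M$ is a constant times the resultant of $X'$ and $Y'$, and has degree $(p-1)(q-1)$. At a curve with only ordinary cusps, the kernel of $dt$ is spanned by the $e_b$.

*2.1.3. The touching operator.* Keep $t_N,t_{N+1},\dots$ at their background values, and split

$$w=w_0+\frac1p\sum_jv_j\zeta^{-N-j},\qquad w_0=1+\frac1p\sum_{j<N}j\,t_j\zeta^{j-N}.$$

**Claim 1.** *For every $p$, with $\nu=(N+2)/q$,*

$$\frac12v_1^2=\frac{pq}{N+2}\Big(\tilde v_{N+2}-v_{N+2}-\sum_{j=1}^{N+1}a_j(t)\,v_j-a_0(t)\Big), \tag{2.7}$$

*where $a_j=[\zeta^{j-N-2}]w_0^\nu$ and $a_0=\frac{p}{1+\nu}[\zeta^{-2N-2}]w_0^{1+\nu}$ are polynomials in the couplings.*

Indeed, expand (2.2) for $H=Y^\nu$ in powers of $v$. The term independent of $v$ is $a_0$, and the linear term is $v_{N+2}+\sum a_jv_j$. The only nonlinear term that reaches $\zeta^{-2N-2}$ is $\nu v_1^2/(2p)$. This proves (2.7).

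So the operator that creates a baby universe has the dimension found in [4,5]. Up to contact terms it is

$$\frac{pq}{N+2}\,\big(\tilde\sigma_{N+2}-\sigma_{N+2}\big). \tag{2.8}$$

As a check, take the background (1.4) with $p\ge3$. There $v_{N+2}$ and the contact terms vanish, while $\tilde v_{N+2}=p(N+2)/(2q)$. Both sides of (2.7) equal $p^2/2$.

*2.1.4. All orders for $c\le7/10$.*

**Claim 2.** *For $p=2,3,4$ every multi-trace interaction is local to all orders, with any finite set of sources $t_j$ switched on. The following operators suffice.*

| $p$ | $c$ | operators |
|---|---|---|
| 2 | 0 | $\sigma_1$ |
| 3 | 1/2 | $\sigma_1,\ \sigma_2,\ \sigma_5,\ \tilde\sigma_9$ |
| 4 | 7/10 | $\sigma_1,\sigma_2,\sigma_3,\sigma_6,\sigma_7,\sigma_{11},\sigma_{13},\sigma_{15},\sigma_{17},\ \tilde\sigma_{11},\tilde\sigma_{12},\tilde\sigma_{16},\tilde\sigma_{21}$ |

The idea is to show that a product of one-point functions is again a combination of one-point functions, with coefficients in $A=\mathbb C[t_1,\dots,t_{N-1}]$. Start from the identity

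$$pXY'-qYX'=pXY\,w'/w. \tag{2.9}$$

If $t_1=\dots=t_{N-1}=0$, the right side is $O(z^{-2})$, so the polynomial on the left vanishes. Then $Y^p=X^q$, which forces $X=z^p$ and $Y=z^q$. The quasi-homogeneous map $t:\mathcal M\to\mathbb C^{N-1}$ is therefore finite. Its degree is the ratio of the products of the weights,

$$r=\frac{(N-1)!}{p!\,q!}=2,\ 5,\ 14\qquad\text{for }p=2,3,4.$$

Consider

$$\mathcal C=\{f\in R:\ \partial f/\partial t_j\in R\ \text{ for all }j<N\}.$$

This is a ring containing $A$, and by (b) it contains all one-point functions.[^1] Let $f_1,\dots,f_r$ be the constant 1 and the one-point functions of the listed operators. Their degrees add up to $6$, $45$ and $252$. In all three cases this says

$$2\sum_i\deg f_i=3r(p-1)(q-1). \tag{2.10}$$

[^1]: In singularity theory $\mathcal C$ is called a ramification module [11]. Closely related freeness properties are known for the $A_{2k}$, $E_6$ and $E_8$ singularities [12]. We do not use them.

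Let us show that the $f_i$ are a basis of $\mathcal C$ over $A$. Denote by $m_1,\dots,m_r$ the preimages of $t$. For $g_1,\dots,g_r\in\mathcal C$ put

$$\Delta(g)=\big(\det g_i(m_k)\big)^2,\qquad \mathcal N=\prod_k\mathcal J(m_k).$$

Both are polynomials in $t$.

The hypersurface $\mathcal J=0$ is irreducible, and its generic point is a curve with one ordinary cusp. By (c) the map $t$ has a fold there, of the form $(\xi,u)\mapsto(\xi^2,u)$. Since the map is finite, all ramified points over a generic zero of $\mathcal N$ are folds.

At a fold, any $g\in\mathcal C$ has $\partial_\xi g=0$ at $\xi=0$. Thus $g(\xi,u)-g(-\xi,u)=O(\xi^3)$. Each fold therefore contributes a factor $\xi^6$ to $\Delta(g)$, and exactly $\xi^2$ to $\mathcal N$. It follows that $\mathcal N^3$ divides $\Delta(g)$.

By (2.10), $\Delta(f)$ has the same degree as $\mathcal N^3$. Appendix A shows that $\Delta(f)\ne0$, so it is a nonzero constant times $\mathcal N^3$. Now expand any $g\in\mathcal C$ in the $f_i$ by Cramer's rule. The coefficients are rational functions of $t$ whose squares, $\Delta(f_1,\dots,g,\dots,f_r)/\Delta(f)$, are polynomials. Hence they are polynomials, and the $f_i$ are a basis.

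Next we switch on the formal parameters. Let $\epsilon$ stand for the couplings $s_\alpha$ of the listed operators together with the extra sources, including those on which $\mathcal H$ depends. Let $\mathcal C_\epsilon$ consist of the elements of $R[[\epsilon]]$ whose derivatives in $t_1,\dots,t_{N-1}$ lie in $R[[\epsilon]]$. By (a) and (b), this ring contains all first derivatives of $G$.

For any element of $\mathcal C_\epsilon$, the coefficients of lowest order in $\epsilon$ belong to $\mathcal C$. They can be removed by subtracting a combination of $1$ and the $\partial G/\partial s_\alpha$, which reduce to the $f_i$ at $\epsilon=0$. Repeating this, we find that every element of $\mathcal C_\epsilon$ has the form

$$C_0+\sum_\alpha C_\alpha\frac{\partial G}{\partial s_\alpha},\qquad C_0,\,C_\alpha\in A[[\epsilon]]. \tag{2.11}$$

Finally, substitute (2.3) in (2.1). The left side is $\partial_x\Omega+\sum_\alpha\partial_xs_\alpha\,\partial G/\partial s_\alpha$. The right side is a polynomial in the first derivatives of $G$ and in the $t$-derivatives of $s$ and $\Omega$. Reduce it by (2.11) and equate coefficients. This gives a system

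$$\partial_xs_\alpha=\Phi_\alpha(t,s,\partial_ts,\partial_t\Omega),\qquad \partial_x\Omega=\Phi_0(t,s,\partial_ts,\partial_t\Omega).$$

With zero initial data it determines $s$ and $\Omega$ recursively in powers of $x$, with coefficients of the required type. The formal solution of (2.1) is unique, so (2.3) holds. This proves Claim 2.

*2.1.5. The obstruction for $c\ge4/5$.*

**Claim 3.** *For $p\ge5$ and $\mathcal H=\frac12v_1^2$, equation (2.3) cannot hold modulo $x^3$, for any choice of local operators and contact terms. This is so even if only $t_1,\dots,t_{N-1}$ are switched on.*

The reason is that for $p\ge5$ the curve can have four cusps. We shall find a quantity at such a curve that vanishes in every local theory.

Suppose that (2.3) holds, and work modulo $x^3$. Each side comes with a parametrization by $\mathcal M$. On the local side it is given by (a). On the touching side it is given by the characteristics,

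$$t_1=t_1^0-x\,v_1,\qquad t_j=t_j^0\quad(j>1), \tag{2.12}$$

where $t^0$ and $v$ are the unperturbed functions on $\mathcal M$.

First we compare the two parametrizations. The functions $F_{11},\dots,F_{1,p-1}$ and $t_p,\dots,t_{N-1}$ are triangularly related to the coefficients of $X$ and $Y$. They are therefore polynomial coordinates on $\mathcal M$. By (a), (b) and (2.12), so are their deformations $\partial_1\partial_jF_x$ and $t_j$ on either side.

Identify the two parameter spaces by means of these coordinates. Where $\mathcal J\ne0$, both are the graph of the same functions $\partial_1\partial_jF_x(t)$. So $t_1,\dots,t_{p-1}$ agree on an open set, and hence everywhere, being polynomials. The two sides thus define the same map $\pi$ to the space of couplings.

Now choose $X'$ and $Y'$ to be $\prod_{a=1}^4(z-z_a)$ times generic polynomials of degrees $p-5$ and $q-5$. This gives a curve with exactly four cusps, all ordinary. By (c), the hypersurfaces $D_1,\dots,D_4$ meet transversally there. They are defined on both sides.

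Evaluating (2.5) at $z=z_a$ gives a nonzero covector $\ell_a$ along $D_a$ which annihilates the image of $d\pi$. On the local side it is

$$\ell_a=\sum_j\varphi_j'(z_a)\,dt_j,\qquad \varphi_j=\Big(\zeta^j+\sum_\alpha\frac{\partial s_\alpha}{\partial t_j}H_\alpha\Big)_+. \tag{2.13}$$

On the touching side, put $h_j=(\zeta^j)_+$ and use (2.12):

$$\ell_a=\sum_jh_j'(z_a)\,dt_j^0=\sum_j\big(h_j'(z_a)+\kappa F_{1j}\big)dt_j,\qquad \kappa=\frac{x}{1-xF_{11}}. \tag{2.14}$$

These data agree on the two sides up to scale, for the following reasons.

- On the touching side, $\det d\pi$ is a unit times $\prod_{a=1}^4Y'(z_a)$ near the chosen curve. It vanishes on the hypersurface $D_a$ of the local side, because of $\ell_a$. By transversality the other three factors are not zero divisors on that hypersurface. Hence the two $D_a$ coincide.
- At a generic point of $D_a$, the map $d\pi$ has corank one. So the two covectors $\ell_a$ differ by an invertible factor.
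- At a point of $D_1\cap\dots\cap D_4$, the vector $e_b$ spans the line in $\ker d\pi$ that is tangent to the three other hypersurfaces. So the two vectors $e_b$ differ by an invertible factor.

Let us differentiate the components of $\ell_a$ along $e_b$, for $a\ne b$. Write $z_{ab}=z_a-z_b$. Under (2.6), a Laurent series $f$ built from the curve changes by $f'/(z-z_b)$. Its polynomial part changes by $(f_+'(z)-f_+'(z_b))/(z-z_b)$, and $z_a$ moves by $-1/z_{ab}$. Therefore

$$e_b\big[f_+'(z_a)\big]=\frac{f_+'(z_b)-f_+'(z_a)}{z_{ab}^2}.$$

The coefficients $\partial s_\alpha/\partial t_j$ in (2.13) do not change, since $e_b$ fixes the couplings. In (2.14) we also have $e_bF_{1j}=h_j'(z_b)$ and $e_b\kappa=\kappa^2$, which together add $\kappa\ell_b$. Thus $e_b\ell_a=\beta_{ab}\ell_b$ modulo $\ell_a$, where[^2]

$$\beta_{ab}=\frac1{z_{ab}^2}\quad\text{(local side)},\qquad \beta_{ab}=\frac1{z_{ab}^2}+\kappa\quad\text{(touching side)}. \tag{2.15}$$

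The $\ell_a$ are linearly independent, because the $h_j'$ span all polynomials of degree at most $N-2$. So this defines $\beta_{ab}$ unambiguously.

[^2]: Up to normalization these are the rotation coefficients of the theory of Frobenius manifolds [13].

The positions $z_a$ need not be the same on the two sides. However, rescaling the $\ell_a$ and $e_b$ multiplies $\beta_{ab}$ by a factor of the form $\lambda_a\lambda'_b$. The following quantity is unaffected, and must therefore agree:

$$I=1-\sqrt{\frac{\beta_{12}\beta_{43}}{\beta_{13}\beta_{42}}}+\sqrt{\frac{\beta_{12}\beta_{34}}{\beta_{14}\beta_{32}}}=\frac{d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23}}{d_{12}d_{34}}. \tag{2.16}$$

Here $d_{ab}=\beta_{ab}^{-1/2}$, and the branches are fixed by $d_{ab}=z_{ab}$ at $x=0$.

On the local side $d_{ab}=z_{ab}$, and $I=0$ by Ptolemy's identity.

On the touching side $d_{ab}=z_{ab}(1+\kappa z_{ab}^2)^{-1/2}$. The coefficient of $\kappa^n$ in the numerator of (2.16) is an antisymmetric polynomial of degree $2n+2$ in $z_1,\dots,z_4$. It vanishes for $n\le1$, and for $n=2$ it is a multiple of $\prod_{a<b}z_{ab}$. At the point $(3,2,1,0)$ this product is 12, and the numerator is

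$$\frac1{1+\kappa}-\frac4{1+4\kappa}+\frac3{\sqrt{(1+\kappa)(1+9\kappa)}}=36\kappa^2+O(\kappa^3).$$

The multiple is therefore 3, and

$$I=3x^2\,z_{13}z_{14}z_{23}z_{24}+O(x^3)\ne0. \tag{2.17}$$

This contradiction proves Claim 3.

The first step used (2.3) only near one regular point of $\mathcal M$. So the failure is already present in the correlators of the conformal background, although we detected it at a singular curve.

*2.1.6. Consequences.* Let us first test the relation $Z_k=\langle\mathcal A_k^\dagger\rangle$ of [5], where $Z_k$ is the contribution of the $k$-pinched sphere. Lagrange inversion of (2.12) gives

$$Z_k=\frac{1}{(k+1)!}\,\frac{\partial^{k-1}}{\partial t_1^{k-1}}\,v_1^{k+1}.$$

In the conformal background $v_1\propto t_1^{1+1/p}$, so $Z_k\ne0$.

On the other hand, for the curve (1.4) the function $w$ is a power series in $\zeta^{-2p}$ and $\zeta^{-2q}$. By (2.2), a local operator with $j=N+2k$ has zero one-point function unless $N+k$ is a sum of $p$'s and $q$'s. This is impossible for $2\le k\le p-2$. For these $k$ the relation fails, although the dimensions match.

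The obstruction of Claim 3 can be removed by letting the neck transmit other operators besides the puncture.

**Claim 4.** *For every $p$, the sphere free energy obtained by replacing $\frac x2\partial_{t_1}^2$ in (1.1) with*

$$-\sum_{j\ge1}\frac{(-x)^j}{2j}\,\partial_{t_j}^2=\frac x2\,\partial_{t_1}^2-\frac{x^2}4\,\partial_{t_2}^2+\dots \tag{2.18}$$

*is local to all orders.*

This is an instance of the known relation between the Virasoro group and Grunsky coefficients [14]. Here is a direct derivation. The characteristics give $t_j=t_j^0+(-x)^jv_j/j$, so that $Y\,dX=dS$ with

$$S=\sum_jt_j\zeta^j-\sum_j\frac{v_j}j\Big(\zeta^{-j}+(-x\zeta)^j\Big).$$

Put $\hat\zeta=\zeta/(1-x\zeta^2)$. The last bracket is a polynomial in $\hat\zeta^{-1}=\zeta^{-1}-x\zeta$.

Define a new curve by $\hat X=\hat\zeta^p$ and $\hat Y\,d\hat X=Y\,dX$. This map is a composition of the flows generated by $X^{1+2k/p}Y$, with couplings proportional to $x^k$. The times $\hat t_j$ of the new curve are linear in the $t_j$, since $\sum\hat t_j\hat\zeta^j=\sum t_j\zeta^j$. Moreover,

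$$\sum_j\hat v_j\,\delta\hat t_j=\operatorname{res}\Big(\sum_j\delta t_j\zeta^j\Big)dS=\sum_jv_j\,\delta t_j.$$

The two free energies therefore agree up to a function of $x$. The shift from $t$ to $\hat t$ is produced by the $\sigma_j$, so (2.3) holds.

### 2.2 Multicritical points

Near the other end of the flow, put $\bar x=-1/x$ and $\bar t=t_1/x$. Up to an analytic term, the sphere free energy (1.1) is

$$\bar F_{\bar x}=\operatorname*{ext}_{t_1}\Big[F(t)+\bar t\,t_1+\frac{\bar x}2\,t_1^2\Big], \tag{2.19}$$

where $t_1$ now denotes the variable of the Gaussian integration. Local perturbations of the multicritical point are defined by the Legendre transform of $G$ in $t_1$ [2,3]. Contact terms may depend on $\bar t$ and on $t_2,\dots,t_{N-1}$, but not on $t_1$. We keep $t_N,t_{N+1},\dots$ at their background values.

**Claim 5.** *For every $p$, the whole flow (2.19) is a local perturbation of the multicritical point, with polynomial couplings. For $t_2=\dots=t_{N-1}=0$, the perturbation consists of $\tilde\sigma_{N-2}$ with coupling $pq\bar x/(N-2)$, followed by the $\sigma_j$ with $j=N-2k$ and couplings*

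$$-\frac{q}{jk}\binom{-j/p}{k-1}(p\bar x)^k,\qquad k=1,\dots,p-1, \tag{2.20}$$

*together with a shift of $\bar t$ and an analytic term.*

To see this, take $\nu=(N-2)/q$ and expand (2.2) as in section 2.1.3:

$$\tilde v_{N-2}=\sum_{j\le N-2}b_j\,v_j+\frac{\nu}{2p}\,t_1^2+B_1t_1+B_0.$$

By degree counting, $b_j$ is a polynomial in the $t_i$ with $i\ge j+2$, and $B_0,B_1$ do not contain $t_1$. The equation for $G$ is thus linear, and its characteristics $\dot t_j=-b_j$ form a triangular system. Integrating along them gives

$$F(t)+\frac{\nu s}{2p}\,t_1^2=G(\hat t,s)+\Omega_1t_1+\Omega_0 .$$

Here $\hat t-t$, $\Omega_0$ and $\Omega_1$ are polynomials in $s,t_2,\dots,t_{N-1}$. Setting $\nu s=p\bar x$ and taking the Legendre transform proves the first statement.

For the second, put $\eta=Y^{1/q}$. The flow generated by $Y^\nu$ keeps $Y$ fixed and gives $\hat X=\eta^p\big(1+p\bar x\eta^{-2}+O(\eta^{1-N})\big)$. The residues $j\hat t_j=\operatorname{res}\hat X^{-j/p}Y\,d\hat X$, for $2\le j<N$, then give (2.20).

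The operators in (2.20) have the dimensions of the $\mathcal A_k$ in (1.2). This confirms the proposal of [5] that finitely many of them describe the flow out of the multicritical point, and it fixes their couplings. In the present parametrization the sum runs to $k=p-1$, instead of $[p/2]$.

## 3. Conclusions and remarks

We have determined when touching spheres can be replaced by local insertions in unitary minimal gravity. The touching vertex is always the local operator (2.8), up to contact terms. For $c=0$, $1/2$ and $7/10$ the replacement works to all orders and for every multi-trace interaction, using 1, 4 and 13 operators. For $c\ge4/5$ it fails at second order, and the obstruction is (2.17). Locality is restored by the completed interaction (2.18). Seen from the multicritical point, the flow is local for all $p$.

We end with some remarks on the scope of these results.

(i) We have worked in the matrix-model formulation, where (2.2) defines the local operators. The comparison with Liouville vertex operators is made through their dimensions. It would be interesting to derive (2.7) from the boundary of moduli space on the world-sheet.

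(ii) Appendix B extends locality for pure gravity to all genera. For $p\ge5$ it fails already on the sphere. For $p=3$ and $p=4$ the higher genera remain open.

(iii) The proof of Claim 3 does not use unitarity. It applies to all coprime $q>p\ge5$. We have not classified the non-unitary models with $p\le4$, and we have not treated $c=1$.

## Appendix A

Here we verify that $\Delta(f)\ne0$. It suffices to do so at $t_1\ne0$, $t_2=\dots=t_{N-1}=0$. By (2.9), the curves over such a point are those for which $pXY'-qYX'$ is the constant $-(N-1)t_1$. Homogeneity gives

$$v_j=\frac{N-1}{N+j}\,t_1F_{1j},\qquad F_{1j}=\operatorname{res}X^{j/p}dz. \tag{A.1}$$

The $(N-1)$-th roots of unity act on the fibre by rescaling $z$. The matrix $f_i(m_k)$ therefore splits into blocks labelled by $\deg f_i$ modulo $N-1$. A block involves one representative of each orbit whose stabilizer has order dividing that label. We compare representatives through scale-invariant ratios, so they need not have the same $t_1$.

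One orbit is always that of the curve (1.4), which we call I. On it, (2.2) gives

$$\tilde v_j=\frac{pq}{j+q}\binom{1+j/q}{m+1}\ne0\qquad\text{for } j=2qm+1. \tag{A.2}$$

For $p=2$ this orbit is the whole fibre. The blocks are $1$ and $v_1$, both nonzero.

For $p=3$ the orbit I has three points. The other two come from the curve II, with $X=z^3+3$, $Y=z^4+4z$ and $t_1=-6$. The blocks of size one are $v_1$ and $\tilde v_9$ on I, and $v_2$ on II. All are nonzero. The remaining block is $(1,v_5)$. It is nonsingular because $F_{15}/t_1$ equals $-5/12$ on I and $-5/6$ on II.

For $p=4$ there are three orbits, with 4, 2 and 8 points:

$$\begin{aligned}
\text{I}:&\quad X=z^4-4z^2+2, & Y&=z^5-5z^3+5z,\\
\text{II}:&\quad X=z^4+4, & Y&=z^5+5z,\\
\text{III}:&\quad X=z^4-2z^2+2z+\tfrac32, & Y&=z^5-\tfrac52z^3+\tfrac52z^2+\tfrac52z-\tfrac54 .
\end{aligned}$$

They account for all 14 points of the fibre. The binomial expansion in (A.1) gives the following values.

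| | $t_1$ | $F_{11}$ | $F_{12}$ | $F_{13}$ | $F_{16}$ | $F_{17}$ | $F_{1,11}$ |
|---|---|---|---|---|---|---|---|
| I | $-5$ | $-1$ | 0 | 0 | 0 | $7/4$ | 0 |
| II | $-10$ | 0 | 0 | 3 | 0 | $21/2$ | $77/2$ |
| III | $-55/16$ | $-1/2$ | 1 | $3/4$ | $3/4$ | $133/64$ | $693/256$ |

Since $X$ and $Y$ are polynomials, $\operatorname{res}X^mY^n\,dX=0$ for integers $m,n\ge0$. The cases $n=1,2,4$ give $v_4=v_5=v_8=v_{12}=v_{16}=0$ and

$$\begin{aligned}
4v_9&=-t_1v_1, & 4v_{13}&=-v_1v_3-\tfrac12v_2^2,\\
4v_{17}&=-t_1v_9-v_1v_7-v_2v_6, & v_{15}&=-\tfrac38v_3^2-\tfrac34t_1v_7-\tfrac1{16}t_1^3 .
\end{aligned}$$

From (2.2) we also have

$$\tilde v_{11}=v_{11}+\tfrac{11}{40}(v_1^2+2t_1v_3),\qquad \tilde v_{12}=\tfrac35v_1v_2,\qquad \tilde v_{16}=\tfrac45v_1v_6 .$$

We now go through the blocks, labelled by the degree modulo 8.

- *Odd degrees.* The blocks are $v_2$, $v_6$, $\tilde v_{12}$ and $\tilde v_{16}$ on III. All are nonzero.
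- *Degree 0.* The block $(1,v_7,v_{15})$ is equivalent to $(1,v_7,v_3^2)$. The points $(F_{17}/t_1,\,F_{13}^2/t_1)$ are $(-\frac7{20},0)$, $(-\frac{21}{20},-\frac9{10})$ and $(-\frac{133}{220},-\frac9{55})$. They are not collinear.
- *Degree 2.* The block $(v_1,v_{17})$ on I and III is equivalent to $(v_1,\,v_1v_7+v_2v_6)$. The ratio $(v_1v_7+v_2v_6)/(t_1^2v_1)$ takes the different values $-\frac7{40}$ and $-\frac{439}{4840}$.
- *Degree 4.* The block $(v_3,v_{11},\tilde v_{11})$ is equivalent to $(v_3,v_{11},v_1^2)$. On I only the last entry is nonzero. On II and III the ratio $F_{1,11}/(t_1F_{13})$ takes the different values $-\frac{77}{60}$ and $-\frac{21}{20}$.
- *Degree 6.* The block is $(v_{13},\tilde v_{21})$ on I and III. On I, $v_{13}=0$, and $\tilde v_{21}\ne0$ by (A.2). On III, $-4v_{13}=\frac{39}{605}t_1^2\ne0$.

All blocks are nonsingular, so $\Delta(f)\ne0$.

## Appendix B

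For pure gravity, locality holds at all genera. Let $Z=e^{F/\hbar^2}$ be the full partition function, which depends only on the odd times, and put $\hat v_j=\hbar^2\partial/\partial t_j$. We use the Virasoro constraints $L_nZ=0$ for $n\ge-1$ [15], where

$$L_n=\sum_jj\,t_j\hat v_{j+2n}+\frac12\sum_{i+j=2n}\hat v_i\hat v_j+\frac12t_1^2\,\delta_{n,-1}+\frac{\hbar^2}8\,\delta_{n,0} \tag{B.1}$$

and all indices $i,j$ are positive and odd. Let $\tau$ denote $t_5-\frac25$ and the higher times, and put $K=\mathbb C[t_1,t_3,\hbar^2][[\tau]]$.

We claim that for every polynomial $\mathcal H$,

$$e^{x\mathcal H(\hat v)/\hbar^2}Z(t)=e^{\Omega/\hbar^2}Z(t+s), \tag{B.2}$$

where $s$ shifts only $t_1,t_7,t_{13},\dots$, and the $s_j$ and $\Omega$ lie in $xK[[x]]$. In particular, they contain no negative powers of $\hbar$.

Modulo $t_1,t_3,\hbar^2$ and $\tau$, the operators (B.1) become $2v_{2n+5}+\frac12\sum_{i+j=2n}v_iv_j$. Setting these to zero gives

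$$v_{6m-5}=2\binom{1/2}{m}v_1^m\qquad(m\ge1),$$

with all other $v_j=0$. The binomial coefficients never vanish. So $1$ and the $v_{6m-5}$ span the polynomials in $v$ modulo these relations.

For any polynomial $g$ we have $g(\hat v)L_nZ=0$. After moving all $t$'s to the left, each correction to the relations above contains either a factor of $\tau$, or a factor of $t_1$, $t_3$ or $\hbar^2$. Corrections without a factor of $\tau$ have lower degree in $v$. Induction on the degree, order by order in $\tau$, therefore gives

$$g(\hat v)Z=\Big(C_0+\sum_{m\ge1}C_m\hat v_{6m-5}\Big)Z,\qquad C_m\in K, \tag{B.3}$$

with a finite sum at each order.

Now substitute the right side of (B.2) in $\hbar^2\partial_xZ_x=\mathcal H(\hat v)Z_x$. The left side of this equation is $e^{\Omega/\hbar^2}\big(\partial_x\Omega+\sum\partial_xs_j\,\hat v_j\big)Z$, evaluated at $t+s$. The right side has the same prefactor and involves a polynomial in $\hat v$, whose coefficients are polynomial in $\hbar^2$ and the $t$-derivatives of $s$ and $\Omega$. Reduce it by (B.3) and equate coefficients. As in section 2.1.4, this determines $s$ and $\Omega$ recursively in $x$, which proves (B.2).
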